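\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[T1]{fontenc}
\usepackage[centering]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sub}{\operatorname{Sub}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PL}{\operatorname{PL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Groups whose IRS's and URS's are all trivial]{An elementary construction of locally compact groups whose IRS's and URS's are all trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By counting in finite groups, we give a short proof of the theorem of Le Boudec and Matte Bon on locally compact groups all of whose invariant random subgroups and uniformly recurrent subgroups are trivial. The groups that we obtain are amenable.
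\end{abstract}

\maketitle

\section{Introduction}

The closed subgroups of a second countable locally compact group $G$ form a compact space $\sub(G)$ for the Chabauty topology, on which $G$ acts by conjugation. An invariant Borel probability measure for this action is called an \emph{invariant random subgroup} (IRS) \cite{AGV}, and a minimal non-empty closed invariant subset is called a \emph{uniformly recurrent subgroup} (URS) \cite{GW}. These objects describe the stabilizers of probability measure preserving actions and of minimal actions, respectively. An IRS or a URS is \emph{trivial} if it is carried by the two fixed points $\{1\}$ and $G$.

The first non-discrete groups having only trivial IRS's and URS's were found by Le Boudec and Matte Bon \cite{LBMB}. They approximate their groups by copies of a countable group related to the Higman--Thompson groups. The structure of this countable group is taken from Nekrashevych \cite{Nek}, its IRS's are determined using character rigidity results of Dudko--Medynets \cite{DM}, and its URS's using \cite{LBMB-dyn}. Two limiting arguments then carry this information over to the non-discrete group. The purpose of this note is to prove the main theorem of \cite{LBMB} without any of these tools.

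\subsection*{Groups of piecewise affine homeomorphisms}

Fix a prime $p$. A homeomorphism of $\Q_p$ belongs to the group $\PL(\Q_p)$ if $\Q_p$ can be partitioned into compact open sets, on each of which it is given by a formula $x\mapsto ax+b$ with $a\in\Q_p^*$ and $b\in\Q_p$.

\begin{thm}\label{thm-main}
Let $U$ be a countable product of finite groups. There is a totally disconnected, second countable, locally compact group $G\le \PL(\Q_p)$ with an open subgroup isomorphic to $U$, such that:
\begin{enumerate}[label=(\roman*)]
\item\label{i-irs} every IRS of $G$ is a convex combination of $\delta_{\{1\}}$ and $\delta_G$;
\item\label{i-urs} every URS of $G$ is equal to $\{\{1\}\}$ or to $\{G\}$.
\end{enumerate}
Moreover $G$ is an increasing union of compact open subgroups, and hence is amenable.
\end{thm}

This is \cite[Th.\ 1.3]{LBMB}, with the last sentence added. Our groups are different from the ones used there, which are not amenable, and we make no claim about the latter. We are not aware of an earlier non-discrete amenable group satisfying \ref{i-irs}. The amenable groups of \cite[\S 5.1]{LBMB} satisfy \ref{i-urs} but not \ref{i-irs}.

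The idea is to approximate $G$ by finite groups $\SL(d,\F_\ell)$, choosing at each step first the dimension $d$ and then a much larger prime $\ell$. In these groups, a commutator computation shows that a random conjugate of a proper subgroup is unlikely to contain any non-trivial element coming from the previous step. This one estimate gives both \ref{i-irs} and \ref{i-urs}. The action on $\Q_p$ plays no role in the argument, and is supplied at the end.

\subsection*{About earlier work}

The proof is self-contained, but several of its ideas are borrowed. Building $G$ from open subgroups that split off a tail of the product $U$, and working modulo this tail, is the scheme of \cite{LBMB}, which has antecedents in Willis \cite{Wil} and Akin--Glasner--Weiss \cite{AGW}. The closest construction is that of \cite[\S 5.2]{LBMB}. It uses the groups $\SL(d,\Q)$ and obtains \ref{i-irs} from the character rigidity theorem of Kirillov \cite{Kir} (see also \cite{PT}), leaving \ref{i-urs} undecided.

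Random conjugates in finite groups were used to study IRS's by Thomas and Tucker-Drob \cite{TTD} for locally finite groups, and by Zheng \cite{Zhe} for the Neretin groups. Zheng's groups, unlike ours, are compactly generated. Our finite estimate (Proposition \ref{prop-finite}) is a weak form of the bound $4/(3q)$ of Liebeck and Saxl \cite{LS} on fixed point ratios in groups of Lie type over $\F_q$. Since we can afford a constant depending on the dimension, it has a direct proof, modelled on the classical determination of the normal subgroups of $\SL_d$ by commutators with elementary matrices.

\subsection*{Organization}

Section \ref{s-prelim} fixes notation. The finite estimate is proved in Section \ref{s-finite}, and Theorem \ref{thm-main} is deduced from it in Section \ref{s-groups}.

\section{Preliminaries}\label{s-prelim}

The Chabauty topology is generated by the sets $\{H : H\cap V\neq\varnothing\}$ with $V\subset G$ open, and $\{H : H\cap C=\varnothing\}$ with $C\subset G$ compact. A set of the first kind that contains $\{1\}$ is the whole of $\sub(G)$. Hence a sequence $(H_k)$ converges to $\{1\}$ as soon as each compact subset of $G\setminus\{1\}$ is disjoint from $H_k$ for all large $k$.

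We write $[t,x]=txt^{-1}x^{-1}$. For a prime $\ell$ and $i\ne j$, let $e_{ij}\in\SL(d,\F_\ell)$ be the matrix obtained from the identity by putting $1$ in position $(i,j)$. These matrices have order $\ell$, and they generate $\SL(d,\F_\ell)$ by Gaussian elimination. Two of them commute if they have the same first index or the same second index, and for distinct $i,j,k$ we have
\begin{equation}\label{e-comm}
[e_{ki},e_{ij}]=e_{kj},\qquad [e_{jk}^{-1},e_{ij}]=e_{ik}.
\end{equation}

\section{Random conjugates in finite groups}\label{s-finite}

\begin{lem}\label{lem-arrow}
Let $L$ be a subgroup of a finite group $B$. Let $x,t\in B$, and assume that $y=[t,x]$ has prime order $\ell$ and commutes with $t$. Then the set
\[E=\{g\in B : x\in gLg^{-1},\ y\notin gLg^{-1}\}\]
has at most $|B|/\ell$ elements.
\end{lem}

\begin{proof}
We have $t^kxt^{-k}=y^kx$ and $t^kyt^{-k}=y$ for all $k\geq 0$. So if $g\in t^kE$, then $gLg^{-1}$ contains $y^kx$ but not $y$. On the other hand, a subgroup containing $y^jx$ and $y^kx$ with $0\le j<k<\ell$ contains $y^{k-j}$, and hence $y$. Therefore $E,tE,\dots,t^{\ell-1}E$ are pairwise disjoint.
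\end{proof}

\begin{prop}\label{prop-finite}
Let $A$ be a finite group and $\varepsilon>0$. Then $A$ embeds in a finite group $B$ such that every proper subgroup $L$ of $B$ satisfies
\[\bigl|\{g\in B : gLg^{-1}\cap A\neq\{1\}\}\bigr|\le\varepsilon |B|.\]
\end{prop}

\begin{proof}
Set $d=2|A|+1\geq 3$, choose a prime $\ell\ge 2d^3/\varepsilon$, and let $B=\SL(d,\F_\ell)$. Let $A$ act on $\{1,\dots,d\}$ with two free orbits and the fixed point $d$. This action is by even permutations, so permutation matrices embed $A$ in $B$, and $ae_{ij}a^{-1}=e_{a(i)a(j)}$ for $a\in A$.

Write $x\to y$ if $y$ has order $\ell$ and $y=[t,x]$ for some $t\in B$ commuting with $y$. By \eqref{e-comm}, for distinct $i,j,k$ we have
\begin{equation}\label{e-arrows1}
e_{ij}\to e_{kj}\qquad\text{and}\qquad e_{ij}\to e_{ik}.
\end{equation}
For $a\in A\setminus\{1\}$, the index $j=a(1)$ is different from $1$ and $d$. We have $[e_{1d},a]=e_{1d}e_{jd}^{-1}$, and $[e_{j1},e_{1d}e_{jd}^{-1}]=e_{jd}$ by \eqref{e-comm} since $e_{j1}$ commutes with $e_{jd}$. Thus
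\begin{equation}\label{e-arrows2}
a\to e_{1d}e_{jd}^{-1}\to e_{jd}.
\end{equation}
Altogether \eqref{e-arrows1} and \eqref{e-arrows2} list at most $2d(d-1)(d-2)+2|A|\le 2d^3$ arrows.

The arrows \eqref{e-arrows1} allow us to replace either index of $e_{ij}$ by any third one, so they lead from any $e_{ij}$ to any other $e_{rs}$. (If $r\neq j$, change the first index and then the second, as needed. If $r=j$, begin by changing the second index, which is possible as $d\ge3$.) Hence from any $a\in A\setminus\{1\}$ the listed arrows lead to all the generators $e_{rs}$ of $B$.

Now let $L$ be a proper subgroup. If $gLg^{-1}$ contains some $a\in A\setminus\{1\}$, then, as it does not contain all the $e_{rs}$, one of the listed arrows $x\to y$ has $x\in gLg^{-1}$ and $y\notin gLg^{-1}$. By Lemma \ref{lem-arrow}, each arrow accounts for at most $|B|/\ell$ elements $g$. The total is at most $2d^3|B|/\ell\le\varepsilon|B|$.
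\end{proof}

\section{Groups of piecewise translations}\label{s-groups}

\subsection{Increasing unions of compact groups}

Write $U=\prod_{k\ge0}F_k$, where the $F_k$ are finite and possibly trivial, and put $U_n=\prod_{k\ge n}F_k$. Starting from $B_0=\{1\}$, define for $n\ge1$ the group $A_n=B_{n-1}\times F_{n-1}$, and let $B_n\ge A_n$ be given by Proposition \ref{prop-finite} with $\varepsilon=1/n$. Each of the compact groups $G_n=B_n\times U_n$ is an open subgroup of the next, since
\[G_{n-1}=A_n\times U_n\ \le\ B_n\times U_n=G_n.\]
Let $G=\bigcup_n G_n$, with the group topology in which each $G_n$ is an open subgroup. Then $G$ is totally disconnected, locally compact and second countable. It contains $G_0=U$ as an open subgroup, and the $U_n$ form a basis of identity neighbourhoods. The compact open sets $C_k=G_k\setminus U_k$ increase with $k$, and their union is $G\setminus\{1\}$.

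For $H\in\sub(G)$, let $f_{k,n}(H)$ be the proportion of elements $g\in B_n$ such that $gHg^{-1}$ meets $C_k$. The function $f_{k,n}$ is Borel, being a finite average of indicator functions of closed sets.

\begin{prop}\label{prop-limit}
For every closed subgroup $H\neq G$ and every $k$, we have $f_{k,n}(H)\to0$ as $n\to\infty$.
\end{prop}

\begin{proof}
Pick $b\in G\setminus H$. Since $H$ is closed, for all large $n>k$ we have $b\in G_n$ and $H\cap bU_n=\varnothing$. Fix such an $n$, and let $\pi\colon G_n\to B_n$ be the projection. The subgroup $L=\pi(H\cap G_n)$ does not contain $\pi(b)$, so it is proper in $B_n$. Also $\pi(C_k)\subset A_n\setminus\{1\}$, because $C_k\subset G_{n-1}\setminus U_n$. If $g\in B_n$ and $c\in gHg^{-1}\cap C_k$, then $g^{-1}cg\in H\cap G_n$, so $\pi(c)$ is a non-trivial element of $gLg^{-1}\cap A_n$. By the choice of $B_n$, it follows that $f_{k,n}(H)\le1/n$.
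\end{proof}

\begin{proof}[Proof of \ref{i-irs} and \ref{i-urs} for the group $G$]
Let $\mu$ be an IRS of $G$. By invariance of $\mu$, for all $k$ and $n$ we have
\[\mu\bigl(\{H\neq G : H\cap C_k\neq\varnothing\}\bigr)=\int_{\sub(G)\setminus\{G\}}f_{k,n}\,d\mu.\]
The right hand side tends to $0$ as $n\to\infty$, by Proposition \ref{prop-limit} and dominated convergence. So the left hand side is zero for every $k$. As the $C_k$ cover $G\setminus\{1\}$, almost every $H$ is equal to $\{1\}$ or $G$. This proves \ref{i-irs}.

Let $\mathcal H$ be a URS other than $\{G\}$, and pick $H\in\mathcal H$ with $H\neq G$. By Proposition \ref{prop-limit}, for every $k$ some conjugate $H_k$ of $H$ is disjoint from $C_k$. Every compact subset of $G\setminus\{1\}$ lies in $C_k$ for all large $k$, so $H_k\to\{1\}$. Thus $\{1\}\in\mathcal H$, and $\mathcal H=\{\{1\}\}$ by minimality. This proves \ref{i-urs}.
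\end{proof}

\subsection{The action on $\Q_p$}

\begin{proof}[End of the proof of Theorem \ref{thm-main}]
It remains to embed $G$ in $\PL(\Q_p)$. The group $G$ acts on the countably infinite set $\bigsqcup_{n\ge0}G/U_n$, and the action is faithful because $\bigcap_n U_n=\{1\}$. Identify this set with a set $R\subset\Q_p$ of representatives of the cosets of $\Z_p$, and let $G$ act on $\Q_p$ by
\[g\cdot(r+z)=g(r)+z\qquad (r\in R,\ z\in\Z_p).\]
Each $g$ permutes the compact open sets $r+\Z_p$, and acts on $r+\Z_p$ as the translation by $g(r)-r$. This defines an injective homomorphism $G\to\PL(\Q_p)$.
\end{proof}

\begin{remark}
The stabilizers of the points of $R$ are the conjugates of the $U_n$, so they are open and include a basis of identity neighbourhoods. Hence the action of $G$ on $\Q_p$ is continuous, and the topology of $G$ is that of uniform convergence on compact subsets of $\Q_p$.
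\end{remark}

\end{document}
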